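# The arboreal gas on $\mathbb Z^d$ is not stochastically monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arboreal gas is the random spanning forest with weight $\beta$ per edge. We show that it is not stochastically increasing in $\beta$ on $\mathbb Z^d$ for any $d\ge2$. If a Gibbs measure is dominated by one with a larger parameter, then its connection probabilities decay exponentially. Thus monotonicity fails throughout the percolative phase. In every dimension $d\geq 2$ it also fails for every pair of sufficiently large parameters, under arbitrary boundary conditions. This disproves the conjecture that the uniform spanning tree dominates the arboreal gas on the torus. It also shows that the random-cluster model on $\mathbb Z^d$ is not monotone in $p$ for small $q$. Finally, we disprove all three parts of Kahn and Neiman's conjecture on the Feder–Mihail property.

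## 1. Introduction

Let $G$ be a finite connected multigraph. The *arboreal gas* $\mathbb P_{G,\beta}$ gives each acyclic edge set $F$ probability proportional to $\beta^{|F|}$. For $\beta=\infty$ it is the uniform spanning tree (UST). We write $\mu\preceq\mu'$ if $\mu(\mathcal A)\le\mu'(\mathcal A)$ for every increasing event $\mathcal A$.

### Previous work

Bauerschmidt, Crawford, Helmuth and Swan [2] proved that the arboreal gas does not percolate on $\mathbb Z^2$. Bauerschmidt, Crawford and Helmuth [1] proved that it percolates on $\mathbb Z^d$, $d\ge3$, for large $\beta$. We address three questions.

1. Is the model on $\mathbb Z^d$ stochastically increasing in $\beta$? Halberstam and Hutchcroft [7, §1] record this as open.
2. Does the UST dominate the arboreal gas on the torus? This is called a "tempting conjecture" in [1, §1.4].
3. A measure on $\{0,1\}^E$ has the *Feder–Mihail property* if every increasing event has nonnegative covariance with some coordinate. Kahn and Neiman [8, Conjecture 15 in the arXiv version] conjectured this property for (a) Rayleigh measures, (b) weighted forest measures, and (c) weighted measures on the independent sets of a matroid. Part (b) would reduce negative association for forests to pairwise negative correlation.

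The known stochastic comparisons on $\mathbb Z^d$ are with other models. For example, the arboreal gas is dominated by Bernoulli percolation with parameter $\beta/(1+\beta)$. Beffara, Faipeur and Oke [3] recently improved the classical comparisons between the $q<1$ random-cluster model and product measures.

It is known that negative dependence alone does not imply monotonicity in the number of occupied coordinates [4, 8]. Monotonicity in $\beta$ is also easy to break on irregular graphs. If an edge joins the two hubs of $K_{2,n}$, its odds of being present are $\beta(1+2\beta)/(1+2\beta+n\beta^2)$, which is not monotone for $n\ge7$. That mechanism is unavailable on a torus, where symmetry makes every edge marginal increasing. To my knowledge, all three questions above were open.

### Results

Fix $d\ge2$ and let $\Lambda_n=\{-n,\dots,n\}^d$. An *$n$-extension* is a finite connected multigraph that contains the grid $\Lambda_n$ as a subgraph and has no other edges meeting $\Lambda_{n-1}$. Large tori are examples, as are large boxes with any identification of boundary vertices.

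Let $\mathcal G(\beta)$ be the set of subsequential weak limits, as $n\to\infty$, of mixtures of the laws of $F\cap E(\Lambda_n)$ under $\mathbb P_{G,\beta}$, where $G$ ranges over $n$-extensions. It contains all free, wired and periodic limits, and all Gibbs measures in the sense of [7]. We do not assume translation invariance.

**Theorem A.** *Let $0<\beta<\beta'\le\infty$, $\mu\in\mathcal G(\beta)$ and $\mu'\in\mathcal G(\beta')$. Suppose that $\mu(H\subseteq F)\le\mu'(H\subseteq F)$ for every finite tree $H$. Then there are $C,c>0$, depending only on $d,\beta,\beta'$, such that*
$$\mu(x\leftrightarrow y)\le Ce^{-c\|x-y\|_\infty}\qquad(x,y\in\mathbb Z^d).$$
*In particular, if $\mu$ has an infinite tree with positive probability, then no arboreal gas measure with a larger parameter dominates $\mu$.*

The next theorem covers dimension two as well, and gives an explicit event. For an integer $M\geq 3$, let $H_n$ be the set of edges of the parallel segments
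$$\{-n,\dots,n-1\}\times\{w\},\qquad w\in(M\mathbb Z)^{d-1},\quad\|w\|_\infty\le n-1.$$

**Theorem B.** *For every $d\ge2$ there are $M$, $\beta_0<\infty$ and $c>0$ with the following property. If $\beta_0\le\beta<\beta'\le\infty$ and $n\ge n_0(d,\beta,\beta')$, then for all $(n+1)$-extensions $G,G'$,*
$$\mathbb P_{G,\beta}(H_n\subseteq F)\ \ge\ \exp\!\Big(c\Big(\frac1\beta-\frac1{\beta'}\Big)n^d\Big)\,\mathbb P_{G',\beta'}(H_n\subseteq F)>0.$$

**Corollary C.** *Let $d\ge2$ and $\beta_0\le\beta<\beta'\le\infty$.*

1. *No measure in $\mathcal G(\beta')$ dominates a measure in $\mathcal G(\beta)$. On every sufficiently large torus or box $G$, we have $\mathbb P_{G,\beta}\not\preceq\mathbb P_{G,\beta'}$. In particular, the UST does not dominate the arboreal gas.*
2. *On every sufficiently large torus or box, the uniform forest with $j$ edges is not stochastically increasing in $j$.*
3. *Suppose $\beta'<\infty$. For all sufficiently small $q>0$, the random-cluster measure at $p=\beta q/(1+\beta q)$ is not dominated by the one at $p'=\beta'q/(1+\beta'q)>p$. This holds on all sufficiently large tori and boxes, with arbitrary boundary conditions, and for all their infinite-volume limits.*

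**Theorem D.** *All three parts of the Kahn–Neiman conjecture are false. Parts (b) and (c) fail for an arboreal gas on a two-dimensional torus.*

These results leave open monotonicity for small $\beta$, monotonicity of the percolation probability, and the negative correlation conjecture for forests.

### The idea

Broman [5] proved that geometric Galton–Watson trees conditioned to survive are stochastically increasing. His coupling gives the two trees a common spine whose law does not depend on the parameter.

We use this idea as a necessary condition. Paths in a forest are unique. In any monotone coupling of two forests, the path from $x$ to $y$ in the smaller forest must therefore be the path from $x$ to $y$ in the larger one. On $\mathbb Z^d$, a path can fill a small cube. Each filled cube yields an exact $\beta$-dependent factor, and a long path fills many cubes. This rules out long common spines and proves Theorem A. For Theorem B we prescribe straight spines and compute the dependence on $\beta$ directly.

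## 2. Notation

Put $D=2d$, $t=1/\beta$ and $t'=1/\beta'$. Let $k(F)$ be the number of components of a spanning forest, and set
$$Y_G(t)=\sum_F t^{k(F)-1}.$$
Thus $Y_G(0)$ counts spanning trees, and $\mathbb P_{G,\beta}(F)=t^{k(F)-1}/Y_G(t)$. For a forest $H$, contraction gives
$$\mathbb P_{G,\beta}(H\subseteq F)=\frac{Y_{G/H}(t)}{Y_G(t)}.\tag{1}$$
Loops do not affect $Y$. If two graphs are glued at one vertex, their polynomials $Y$ multiply.

## 3. Proof of Theorem A

Paths in this section are self-avoiding. Call the points of $(5\mathbb Z)^d$ *centres*. A path $\gamma$ *buries* a centre $z$ if it visits every vertex of $z+\Lambda_1$. Let $b(\gamma)$ be the number of centres it buries.

**Lemma 1.** *Under the hypothesis of Theorem A, every finite path satisfies*
$$\mu(\gamma\subseteq F)\le\theta^{b(\gamma)}\mu'(\gamma\subseteq F),\qquad\text{where }\ \theta=\frac{D+t'}{D+t}<1.$$

*Proof.* Let $Z$ be the set of buried centres. For $z\in Z$, the punctured cube $(z+\Lambda_1)\setminus\{z\}$ is connected, contains all neighbours of $z$, and contains no centre. Hence $V(\gamma)\setminus Z$ induces a connected subgraph of $\mathbb Z^d$. Let $H$ be a spanning tree of this subgraph.

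Let $G$ be an $n$-extension with $n$ large. In $G/H$, each $z\in Z$ is joined to the contracted vertex by $D$ parallel edges and has no other edges. It therefore contributes a factor $D+t$ to $Y_{G/H}$. Removing these vertices leaves $G/\gamma$, up to loops. By (1),
$$\mathbb P_{G,\beta}(H\subseteq F)=(D+t)^{b(\gamma)}\,\mathbb P_{G,\beta}(\gamma\subseteq F).$$
This identity passes to mixtures and limits, so it holds for $\mu$, and for $\mu'$ with $t'$ in place of $t$. Now use $\mu(H\subseteq F)\le\mu'(H\subseteq F)$. ∎

**Lemma 2.** *Any two distinct vertices $u,v\in\Lambda_3\setminus\Lambda_2$ are joined by a path in $\Lambda_3$ that visits all of $\Lambda_1$.*

*Proof.* The cube $\Lambda_1$ has a Hamiltonian path between opposite corners: inductively, traverse its three layers in alternating directions. Extend both ends by one step to distinct vertices $u',v'$ of $W=\Lambda_3\setminus\Lambda_1$.

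The set $W$ is the union of the $2d$ boxes $\{z\in\Lambda_3:\pm z_i\ge2\}$. Each is 2-connected, and two boxes with different $i$ share at least two vertices. So $W$ is 2-connected. By Menger's theorem, $W$ contains two disjoint, possibly trivial, paths from $\{u,v\}$ to $\{u',v'\}$. Concatenate them with the path from $u'$ to $v'$. ∎

The next lemma is a pattern theorem in the spirit of Kesten [11]. Write $\gamma_{xy}$ for the path from $x$ to $y$ in $F$, when it exists. After permuting coordinates and possibly exchanging $x$ and $y$, we may assume $y_1-x_1=\|x-y\|_\infty$. Let $J$ be the set of multiples of $10$ in $[x_1+4,y_1-4]$, and put $N=|J|$. Then $N\ge\|x-y\|_\infty/10-2$.

**Lemma 3.** *For $0<\beta<\infty$ there is $A=A(d,\beta)\geq1$ such that, for every $\mu\in\mathcal G(\beta)$ and $1\le m\le N$,*
$$\mu\big(x\leftrightarrow y,\ b(\gamma_{xy})\le m\big)\le(Am/N)^m.$$

*Proof.* Fix $R$. Let $\mathcal E$ be the event that $F$ contains a path $\gamma\subseteq\Lambda_R$ from $x$ to $y$ with $b(\gamma)\le m$. We work on an $n$-extension $G$ with $n\ge R+6$. Given $F\in\mathcal E$ and a set $I=\{j_1<\dots<j_m\}\subseteq J$, we construct a new forest $F^*$.

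*Choosing boxes.* Put $\tau_0=0$. For $i=1,\dots,m$, define successively:

- $h_i$, the first time after $\tau_{i-1}$ at which $\gamma$ has first coordinate $j_i$;
- $z_i$, the centre with $\gamma(h_i)\in z_i+\Lambda_2$, and the box $B_i=z_i+\Lambda_3$;
- $\sigma_i$, the first time after $\tau_{i-1}$ at which $\gamma$ is in $B_i$;
- $\tau_i$, the last time at which $\gamma$ is in $B_i$.

These times exist, because $\gamma(\tau_{i-1})$ has first coordinate at most $j_i-4$, while $y_1\ge j_i+4$. The centre $z_i$ has first coordinate $j_i$, so the boxes are disjoint. Moreover $\tau_{i-1}<\sigma_i<h_i<\tau_i$, and $\gamma(\sigma_i),\gamma(\tau_i)$ are distinct boundary vertices of $B_i$.

Let $\sigma_{m+1}$ be the final time of $\gamma$. Call the subpaths $\gamma[\tau_{i-1},\sigma_i]$, $1\le i\le m+1$, the *pieces*. The $i$th piece starts at or after the last visits to $B_1,\dots,B_{i-1}$. For $i\le m$ it meets $B_i$ only at its end, and it misses later boxes because its first coordinate stays below $j_i$. Thus the pieces meet the boxes only at the vertices $\gamma(\sigma_i)$ and $\gamma(\tau_i)$, $1\le i\le m$.

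*Modifying the forest.* Delete from $F$ every edge that meets a box and does not belong to a piece. The pieces now lie in distinct components, since the unique $F$-path between any two of them used a deleted edge $\gamma(\sigma_i)\gamma(\sigma_i+1)$. All vertices of $B_i$ other than $\gamma(\sigma_i),\gamma(\tau_i)$ are now isolated.

By Lemma 2, we can add in each $B_i$ a path from $\gamma(\sigma_i)$ to $\gamma(\tau_i)$ that buries $z_i$. Choose it by a fixed rule. These paths chain together distinct components through isolated vertices, so the result $F^*$ is a forest.

The path from $x$ to $y$ in $F^*$ buries $z_1,\dots,z_m$. For any other centre $z$, the cube $z+\Lambda_1$ misses all the boxes. If the new path buries such a centre, then so did $\gamma$. Hence the new path buries at most $2m$ centres.

*Counting.* Put $L=D\cdot7^d$, a bound on the number of edges meeting one box. Given $F^*$, there are at most $4^m$ choices of $\{z_1,\dots,z_m\}$. This set determines $I$, and then there are at most $2^{Lm}$ choices of $F$. Also
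$$\mathbb P_{G,\beta}(F)\le\max(\beta,\beta^{-1})^{Lm}\,\mathbb P_{G,\beta}(F^*).$$
Summing over pairs $(F,I)$ gives
$$\binom Nm\mathbb P_{G,\beta}(\mathcal E)\le A^m,\qquad A=4\big(2\max(\beta,\beta^{-1})\big)^L.$$
The event $\mathcal E$ is local, so the bound passes to $\mu$. Use $\binom Nm\ge(N/m)^m$ and let $R\to\infty$. ∎

*Proof of Theorem A.* The measure $\mu'$ is supported on forests, so $\sum_{\gamma:x\to y}\mu'(\gamma\subseteq F)\le1$. Lemma 1 therefore gives
$$\mu\big(x\leftrightarrow y,\ b(\gamma_{xy})>m\big)\le\theta^m.$$
For $N\ge2A$, take $m=\lfloor N/(2A)\rfloor$. With Lemma 3 we obtain $\mu(x\leftrightarrow y)\le2^{-m}+\theta^m$, which is the required exponential bound. Summing over $y$ with $\|x-y\|_\infty=R$ and letting $R\to\infty$ shows that all trees are finite almost surely. ∎

## 4. Proof of Theorem B

For finite $U\subseteq\mathbb Z^d$, let $G_U$ be obtained from $\mathbb Z^d$ by identifying all vertices outside $U$ to a root $\rho$ and deleting loops. Write
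$$Y_U=Y_{G_U},\qquad\kappa(U)=Y_U'(0)/Y_U(0).$$
Thus $\kappa(U)$ is the number of two-component spanning forests divided by the number of spanning trees. Put
$$S=\mathbb Z\times(M\mathbb Z)^{d-1},\qquad V_n=\Lambda_{n-1},\qquad U_n=V_n\setminus S.$$
We reduce the theorem to showing that $\kappa(U_n)-\kappa(V_n)$ is positive and of volume order. Implicit constants may depend on $d$ and $M$.

### 4.1 Removing the boundary condition

**Lemma 4.** *Uniformly over $(n+1)$-extensions $G$ and $0\le t\le1$,*
$$\log\mathbb P_{G,\beta}(H_n\subseteq F)=\log\frac{Y_{U_n}(t)}{Y_{V_n}(t)}+O(n^{d-1}\log n).$$

*Proof.* Let $e=uv$ be a non-loop edge of a connected multigraph $K$, and suppose $u$ has degree at most $\Delta$. Then
$$Y_{K/e}(t)\le Y_K(t)\le(\Delta+t)\,Y_{K/e}(t).\tag{2}$$
The first inequality follows from (1). For the second, map each forest to one containing $e$, as follows. If it contains $e$, keep it. If $u$ and $v$ are disconnected, add $e$. Otherwise, exchange $e$ for the first edge of the path from $u$ to $v$. The preimages of a forest have total weight at most $1+t+(\Delta-1)$ times its weight, proving (2).

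The boundary $\Lambda_n\setminus\Lambda_{n-1}$ is connected, and each segment of $H_n$ meets it exactly once. In both $G$ and $G/H_n$, its vertices are distinct and have degree at most $2nD$. Contract the boundary to a point, absorbing one new vertex at a time. By (2), this changes $\log Y$ by $O(n^{d-1}\log n)$.

The resulting graphs are $G_{V_n}$ and $G_{U_n}$, each glued at $\rho$ to the same exterior graph. The exterior factor cancels in (1). ∎

### 4.2 An expansion that is uniform in the volume

Write $\mathbb E_t$ for expectation under the arboreal gas with $\beta=1/t$.

**Lemma 5.** *Let $G$ be connected with $m$ edges. Let $\varphi$ be a function of edge sets that changes by at most $1$ when one edge is added or removed. For $0<t\le1$,*
$$|\mathbb E_t\varphi-\mathbb E_0\varphi|\le4m\sqrt t.$$

*Proof.* Assume $\mathbb E_0\varphi=0$. We first recall a concentration argument of Pemantle and Peres [14]. The UST $T$ is negatively associated [6]. Hence, if $0<\mathbb P(e\in T)<1$, the law of $T\setminus\{e\}$ given $e\in T$ is dominated by the law of $T$ given $e\notin T$. By Strassen's theorem, and since all spanning trees have the same size, the two conditioned trees can be coupled to differ in exactly two edges.

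Conditioning on the states of some edges gives the UST of a minor. So when the edges are revealed one at a time, each increment of the martingale of $\varphi$ has conditional range at most $2$. Hoeffding's lemma gives $\mathbb E_0e^{\lambda\varphi}\le e^{m\lambda^2/2}$.

Every forest $F$ can be written as $T\setminus B$, where $T$ is a spanning tree, $B\subseteq T$ and $|B|=k(F)-1$. Since $Y_G(t)\ge Y_G(0)$, for $\lambda>0$ we get
$$\mathbb E_te^{\lambda\varphi}\le\mathbb E_0\sum_{B\subseteq T}t^{|B|}e^{\lambda\varphi(T\setminus B)}\le(1+te^\lambda)^m e^{m\lambda^2/2}.$$
Jensen's inequality with $\lambda=\sqrt t$ gives $\mathbb E_t\varphi\le(e+\frac12)m\sqrt t$. Apply the same bound to $-\varphi$. ∎

**Lemma 6.** *There is a function $\varepsilon(t)$, tending to $0$ as $t\downarrow0$, such that for every finite $U\subseteq\mathbb Z^d$ and $0<t\le 1$,*
$$\left|\frac{Y_U'(t)}{Y_U(t)}-\kappa(U)\right|\le\varepsilon(t)|U|.$$

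*Proof.* For an edge set $\omega$ of $G_U$, let $C_{u,e}$ be the component of $u$ in $\omega\setminus\{e\}$. Write $\partial C$ for the edge boundary of $C$, and define
$$\Phi(\omega)=\sum_{u\in U}\ \sum_{\substack{e\in\omega,\ e\ni u\\ \rho\notin C_{u,e}}}\frac1{|\partial C_{u,e}|}.$$
For a forest $F'$, we have $k(F')-1=\sum_C\sum_{e\in\partial C}|\partial C|^{-1}$, where $C$ runs over the components not containing $\rho$. Inserting this in $Y_U'(t)$ and substituting $F=F'\cup\{e\}$ gives
$$Y_U'(t)/Y_U(t)=\mathbb E_t\Phi\qquad(t\geq0).$$

Let $\Phi_K$ retain only the terms with $|C_{u,e}|\le K$. A finite set of more than $K$ vertices meets more than $K^{1/d}$ parallel coordinate hyperplanes in some direction. As $d\ge2$, each of these hyperplanes contains a boundary edge of the set. Therefore
$$0\le\Phi-\Phi_K\le D|U|K^{-1/d}.$$
Each term of $\Phi_K$ depends only on edges within distance $K$ of $u$. Changing one edge thus changes $\Phi_K$ by at most a constant $L_K$, independent of $U$. Since $G_U$ has at most $D|U|$ edges, Lemma 5 gives
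$$|\mathbb E_t\Phi-\mathbb E_0\Phi|\le D|U|\big(K^{-1/d}+4L_K\sqrt t\big).$$
Take the infimum over $K$. ∎

### 4.3 Computing the first-order term

Let $g$ be the inverse of the Dirichlet Laplacian on $U$, which has diagonal entries $D$ and entries $-1$ for adjacent vertices. Extend $g$ by zero outside $U\times U$. Then $Dg$ is the Green function of simple random walk killed on leaving $U$. For neighbours $u,v$, put
$$A_{uv}=g(u,u)-g(u,v).$$
These numbers are nonnegative. They satisfy $\sum_{v\sim u}A_{uv}=1$ for $u\in U$, and vanish for $u\notin U$. Let
$$Q(a,b)=a^2+b^2-ab\ge0.$$
The following is a formula of Liu and Chow [13], in the form given by Kassel and Wilson [10]; see also [9].

**Lemma 7.** $\displaystyle\kappa(U)=\sum_{uv\in E(\mathbb Z^d)}Q(A_{uv},A_{vu})$.

*Proof.* By the all-minors matrix-tree theorem, the number of two-component forests separating $u$ from $\rho$ is $Y_U(0)g(u,u)$. The number of three-component forests separating $u,v,\rho$ is $Y_U(0)(g(u,u)g(v,v)-g(u,v)^2)$. For an edge $uv$, the latter also counts two-component forests whose non-root tree contains $uv$. A tree has one more vertex than it has edges, so
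$$\kappa(U)=\sum_ug(u,u)-\sum_{uv}\big(g(u,u)g(v,v)-g(u,v)^2\big).$$
Rewrite the first sum as $\sum_{uv}\big(g(u,u)A_{uv}+g(v,v)A_{vu}\big)$ and expand. ∎

Let $r$ be the probability that simple random walk from $e_2$ returns to $e_2$ before hitting the axis $\mathbb Ze_1$. Put $h(s)=s/(1-s)^2$, which is increasing on $[0,1)$.

**Lemma 8.** *For every $d\ge2$, we have $(D-2)h(r)>1$.*

*Proof.* Suppose $d=2$. By reflection, the half-plane Green function $1/(1-r)$ equals the potential kernel at $2e_2$, which is $4-8/\pi$ [15, §15]. Hence
$$2h(r)=2(4-8/\pi)(3-8/\pi)>1.3.$$

For $d\ge3$ we count first-return walks that avoid the axis. There are $D-1$ of length two. We classify those of length four by the displacement after two steps.

- Displacements $\pm2e_i$ give $D-1$ walks, since $-2e_2$ is excluded.
- Displacements $-e_2\pm e_i$ with $i\ge3$ give $D-4$ walks. Those with $i=1$ give none.
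- The other $(D-2)^2/2$ displacements $\pm e_i\pm e_j$, $i\ne j$, give four walks each.

The total is $2D^2-6D+3$. Therefore
$$r\ge r_0:=\frac{D-1}{D^2}+\frac{2D^2-6D+3}{D^4}=\frac1D+\frac{D^2-6D+3}{D^4}.$$
The inequality $(D-2)h(r_0)>1$ is equivalent to $Dr_0-1>r_0^2$. It holds for $D\ge8$, because then $Dr_0-1\ge2/D^2$ and $r_0\le9/(8D)$.

For $d=3$ we add some walks of length six. Step to $2e_2$, $e_2+e_3$ or $e_2-e_3$. Make a closed four-step walk in the half-space $\{x_2\ge2\}$, $\{x_3\ge1\}$ or $\{x_3\le-1\}$, respectively. Then step back. Each half-space allows at least $60$ closed walks: $36$ within its boundary plane, and $24$ with exactly one step away from that plane and one step back. Thus
$$r\ge\frac5{6^2}+\frac{39}{6^4}+\frac{180}{6^6}=\frac{14}{81},\qquad4h(r)\ge\frac{4536}{4489}>1.\qquad∎$$

**Proposition 9.** *There are $M$ and $\delta>0$ such that $\kappa(U_n)-\kappa(V_n)\ge\delta|V_n|$ for all large $n$.*

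*Proof.* First take $U=V_n$. Let $a$ be the potential kernel of simple random walk. For $d\ge3$ this means $a(x)=\mathsf G(0)-\mathsf G(x)$, where $\mathsf G$ is the Green function of $\mathbb Z^d$. We use the following standard facts [12, Chapter 4]: $a(0)=0$, $a(\pm e_i)=1$, $a(x+e_i)-a(x)\to0$ as $|x|\to\infty$, and
$$Dg(u,v)=E_u\,a(X_\tau-v)-a(u-v),$$
where $\tau$ is the exit time from $U$. They imply that $A_{uv}\to1/D$, uniformly as the distance from $u$ to $U^c$ tends to infinity. Since $0\le A_{uv}\le1$, Lemma 7 gives
$$D^2\kappa(V_n)=(d+o(1))|V_n|.\tag{3}$$

Now take $U=U_n$. Put $\eta_{uv}=DA_{uv}-1$ and $s=|S\cap V_n|$. Expanding $Q$ gives
$$D^2Q(A_{uv},A_{vu})=1+\eta_{uv}+\eta_{vu}+Q(\eta_{uv},\eta_{vu}).\tag{4}$$
We sum (4) over edges with both ends in $V_n$. The omitted terms in Lemma 7 are nonnegative. All the following counts hold up to $O(n^{d-1})$.

The constant terms sum to $d|V_n|$. The linear terms sum to $-Ds$, because $\eta_{uv}=-1$ for $u\in S$, while $\sum_{v\sim u}\eta_{uv}=0$ for $u\in U_n$. The quadratic terms are of three kinds.

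- There are $s$ edges with both ends in $S$. Each contributes $Q(-1,-1)=1$.
- There are $(D-2)s$ edges with $u\in U_n$ and $v\in S$. Let $r_u$ be the probability of returning to $u$ before leaving $U_n$. Then $1+\eta_{uv}=Dg(u,u)=1/(1-r_u)$. Such an edge contributes
$$Q(\eta_{uv},-1)=1+\eta_{uv}(1+\eta_{uv})=1+h(r_u).$$
- All other edges contribute a nonnegative amount.

Let $r^{(M)}$ be defined like $r$, but requiring the return to occur within $M-2$ steps. Then $r^{(M)}\uparrow r$. By Lemma 8 we may fix $M$ such that
$$\xi:=(D-2)h(r^{(M)})-1>0.$$
A walk started next to one line of $S$ cannot reach another within $M-2$ steps. Hence $r_u\ge r^{(M)}$ in the second case above, provided $u$ is at distance at least $M$ from $V_n^c$. Adding the contributions,
$$D^2\kappa(U_n)\ge d|V_n|+\xi s-O(n^{d-1}).$$
Since $s=(M^{1-d}+o(1))|V_n|$, comparison with (3) proves the claim. ∎

*Proof of Theorem B.* Choose $t_0\in(0,1]$ such that $\varepsilon(t)\le\delta/4$ on $(0,t_0]$, and put $\beta_0=1/t_0$. By Lemma 6 and Proposition 9, for all large $n$,
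$$\frac{d}{dt}\log\frac{Y_{U_n}(t)}{Y_{V_n}(t)}\ge\frac\delta2|V_n|\ge\frac\delta2n^d\qquad(0\le t\le t_0).$$
Integrate from $t'$ to $t$, and apply Lemma 4 to $G$ and $G'$. This gives
$$\log\frac{\mathbb P_{G,\beta}(H_n\subseteq F)}{\mathbb P_{G',\beta'}(H_n\subseteq F)}\ge\frac\delta2(t-t')n^d-O(n^{d-1}\log n).$$
Both probabilities are positive by (1). The theorem follows with $c=\delta/4$. ∎

## 5. Proof of Corollary C

Fix $n$ so large that Theorem B holds with exponential factor at least $2$.

**Part 1.** The event $\{H_n\subseteq F\}$ is local and increasing. The inequality of Theorem B passes to mixtures and limits. The limiting probabilities are positive by the uniform bound in Lemma 4.

**Part 2.** The measure $\mathbb P_{G,\beta}$ is a mixture of the uniform measures on forests with $j$ edges. The law of $j$ increases with $\beta$ in the likelihood-ratio order. If the uniform measures were stochastically increasing in $j$, then $\mathbb P_{G,\beta}$ would be increasing in $\beta$, contradicting Part 1.

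**Part 3.** The random-cluster measure $\phi_{G,p,q}$ gives an edge set $\omega$ weight $(p/(1-p))^{|\omega|}q^{k(\omega)}$. For our $p$ this equals $\beta^{|\omega|}q^{|\omega|+k(\omega)}$. The exponent of $q$ is minimal exactly on forests. So on each fixed graph, $\phi_{G,p,q}\to\mathbb P_{G,\beta}$ as $q\downarrow0$, and likewise for $p'$ and $\beta'$.

Let $\mathcal K$ be the finite family of graphs obtained from $\Lambda_{n+2}$ by identifying boundary vertices according to a partition. Each is an $(n+1)$-extension. By Theorem B, for all sufficiently small $q$,
$$\min_{K\in\mathcal K}\phi_{K,p,q}(H_n\subseteq\omega)>\max_{K\in\mathcal K}\phi_{K,p',q}(H_n\subseteq\omega).$$
On any $(n+2)$-extension, conditioning on all edges outside $E(\Lambda_{n+2})$ gives the random-cluster measure on a member of $\mathcal K$. The same gap therefore holds on all such extensions and in all their limits. ∎

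## 6. Proof of Theorem D

Symmetry turns a failure of monotonicity into a failure of the Feder–Mihail property.

**Lemma 10.** *Let $\nu$ be a measure on subsets of a finite set $E$, invariant under a transitive permutation group $\Gamma$. Suppose an increasing event $\mathcal A$ satisfies $\operatorname{Cov}_\nu(1_{\mathcal A},|\omega|)<0$. Then some increasing event has strictly negative covariance with every coordinate.*

*Proof.* The function $f=\sum_{\pi\in\Gamma}1_{\pi\mathcal A}$ is increasing and invariant, and $\operatorname{Cov}(f,|\omega|)<0$. Since $f=\sum_{j\ge1}1_{\{f\ge j\}}$, some event $\{f\ge j\}$ has negative covariance with $|\omega|$. By invariance, its covariances with the coordinates are all equal, and hence all negative. ∎

### Parts (b) and (c)

Let $G$ be a large torus $(\mathbb Z/L\mathbb Z)^2$, which is edge-transitive. By Theorem B, the derivative
$$\frac{d}{d\beta}\mathbb P_{G,\beta}(H_n\subseteq F)=\frac1\beta\operatorname{Cov}\big(1_{\{H_n\subseteq F\}},|F|\big)$$
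is negative at some finite $\beta$. Lemma 10 disproves (b). Forests are the independent sets of a graphic matroid, so it also disproves (c).

### Part (a)

A measure is *Rayleigh* if distinct coordinates have nonpositive covariance after every reweighting by $\prod_{i\in\omega}x_i$ with all $x_i>0$. The same then holds in the limiting cases $x_i\in\{0,\infty\}$. Forest measures are only conjectured to be Rayleigh, so we need a separate example.

In this section $e_k$ denotes the $k$th elementary symmetric polynomial. Let $E=A\sqcup B$ with $|A|=|B|=n\geq4$, and put $\lambda=(1+n^{-1/2})^{1/2}$. Let $\nu$ have generating polynomial proportional to
$$P(x)=e_n(x_A,x_B)+e_{n-1}(\lambda x_A,x_B)+e_{n-1}(x_A,\lambda x_B).$$
This measure is invariant under permutations within $A$ and $B$, and under exchanging $A$ with $B$. These generate a transitive group.

**The Feder–Mihail property fails.** Fix $A'\subset A$ of size $n-1$. Then
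$$\nu\big(A'\subseteq\omega\ \big|\ |\omega|=n\big)=(n+1)\Big/\binom{2n}n.$$
Maclaurin's inequality gives $e_{n-1}(\lambda\mathbf 1_A,\mathbf 1_B)\le\binom{2n}{n-1}\big(\frac{1+\lambda}2\big)^{n-1}$. Hence
$$\nu\big(A'\subseteq\omega\ \big|\ |\omega|=n-1\big)\ge\frac12\Big(\frac{2\lambda}{1+\lambda}\Big)^{n-1}\Big/\binom{2n}{n-1}.$$
The power on the right grows exponentially in $\sqrt n$. For large $n$, the second conditional probability therefore exceeds the first. Thus $\{A'\subseteq\omega\}$ has negative covariance with $|\omega|$, and Lemma 10 applies.

**The measure is Rayleigh.** Fix $i\ne j$ and positive values of the other variables. Write
$$P=P_{00}+x_iP_{10}+x_jP_{01}+x_ix_jP_{11}.$$
We must show that $P_{10}P_{01}\ge P_{00}P_{11}$. By bilinearity, it suffices to prove
$$R_{10}T_{01}+R_{01}T_{10}\ge R_{00}T_{11}+R_{11}T_{00}\tag{5}$$
for any two summands $R,T$ of $P$, possibly equal.

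Order them so that $R=e_k((a_ux_u)_u)$ and $T=e_l((b_ux_u)_u)$ with $l\in\{k-1,k\}$. Put $\alpha_u=b_u/a_u\in[\lambda^{-1},\lambda]$. Let $\rho_m$ and $\sigma_m$ be the values of $e_m/e_{m-1}$ at $(a_ux_u)_{u\ne i,j}$ and $(b_ux_u)_{u\ne i,j}$, respectively. After division by a positive factor, (5) becomes
$$\alpha_i+\alpha_j\ge\alpha_i\alpha_j\frac{\rho_k}{\sigma_{l-1}}+\frac{\sigma_l}{\rho_{k-1}}.\tag{6}$$

Newton's inequalities give $\rho_k\le(1-\frac1n)\rho_{k-1}$ and $\sigma_l\le\sigma_{k-1}\le\sigma_{l-1}$. They also show that $e_m/e_{m-1}$ is increasing in each variable. Since this ratio is homogeneous of degree one,
$$s:=\sigma_{k-1}/\rho_{k-1}\in[\lambda^{-1},\lambda].$$
The right side of (6) is at most $(1-\frac1n)\alpha_i\alpha_j/s+s$. It therefore suffices to show that $(s-\alpha_i)(s-\alpha_j)\le\alpha_i\alpha_j/n$. By the choice of $\lambda$,
$$(s-\alpha_i)(s-\alpha_j)\le(\lambda-\lambda^{-1})^2=\frac1{n\lambda^2}\le\frac{\alpha_i\alpha_j}n.$$
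This proves (5) and completes the proof of Theorem D. ∎
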